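\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,caption,pifont,xcolor}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}
\newcommand{\newno}{{\color{red}\ding{55}}}

\title{Asymptotic cones and complete growth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

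\begin{abstract}
We prove that a virtually nilpotent group whose complete growth series is $\N G$-rational, for some symmetric generating set, is virtually abelian. For virtually $2$-step nilpotent groups, either $\N G$-algebraicity or $\Z G$-rationality is enough to reach this conclusion. So is $\N G$-algebraicity in rank $2$ and arbitrary step. We also show that lamplighter groups over $\Z$ are not $\Z G$-rational. These results extend those of Bagnoud and Bodart, and confirm the part of their prediction that concerns $\Z G$-rationality. In the other direction, we construct a non-symmetric generating set of $H_7(\Z)$ whose complete growth series is $\N G$-algebraic.
\end{abstract}

A finite generating set $S$ of a group $G$ gives each element a length $\norm g_S$. The numerical growth series counts the elements of each length. The \emph{complete growth series}
\[ G(s)=\sum_{g\in G} g\cdot s^{\norm g_S}\in \N G[[s]] \]
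lists them. One can ask whether it is rational or algebraic, either over the semiring $\N G$ or over the ring $\Z G$, where terms may cancel (see \S\ref{sec:prelim} for definitions). Generating sets will be finite and symmetric unless we say otherwise.

\bigbreak

The series is always $\N G$-rational for virtually abelian groups, by Liardet \cite{Liardet}, and for hyperbolic groups, by Grigorchuk and Nagnibeda \cite{GN}. The Heisenberg group behaves differently. Its numerical growth series is always rational, by Duchin and Shapiro \cite{DS}, and yet:

\begin{thm*}[Bagnoud--Bodart \cite{BB}]
No generating set of $H_3(\Z)$ has an $\N G$-algebraic complete growth series.
\end{thm*}

\noindent Their proof relies on dead ends and on the classification of Carnot--Carath\'eodory geodesics in $H_3(\R)$. They also treat higher Heisenberg groups with ``cubical-like'' generating sets, and announce work of Bodart ruling out $\N G$-rationality for $2$-step nilpotent groups that are not virtually abelian.\footnote{Bodart's thesis \cite{Thesis} has a chapter on complete growth series. We had access to the abstract of the thesis but not to that chapter.} Stoll \cite{Stoll} had earlier ruled out regular geodesic languages for the same groups. Our first result has no restriction on the step.

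\begin{thm}[Theorem \ref{thm:Nrat}]\label{A}
Let $G$ be virtually nilpotent and not virtually abelian, and let $S$ be any generating set. Then $G(s)$ is not $\N G$-rational. Moreover, no regular language of geodesic words maps onto $G$.
\end{thm}

\noindent With Liardet's theorem, this determines all $\N G$-rational pairs $(G,S)$ of polynomial growth. It also shows that a group of polynomial growth with finitely many cone types is virtually abelian.

\bigbreak

Say that $G$ has \emph{step $c$ and rank $r$} if it has a torsion-free, finite-index subgroup of nilpotency class exactly $c$ whose abelianization has rank $r$. The theorem of Bagnoud and Bodart is a special case of step $2$ and rank $2$. Either condition suffices.

\begin{thm}[Theorems \ref{thm:step2} and \ref{thm:rank2}]\label{B}
Suppose that $G$ has step $2$, or that $G$ has rank $2$ and any step $c\ge2$. Then $G(s)$ is not $\N G$-algebraic, for any generating set.
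\end{thm}

\noindent This covers every generating set of every $H_{2n+1}(\Z)$, of the filiform groups, and of the non-abelian free nilpotent groups on two generators.

\bigbreak

Pumping arguments break down when cancellation is allowed. Bagnoud and Bodart predicted that their results remain true over $\Z G$, and noted that their methods cannot separate $\Z G$-rationality from rationality of the numerical series. We prove the prediction for rationality.

\begin{thm}[Theorems \ref{thm:Zrat} and \ref{thm:lamp}]\label{C}
The series $G(s)$ is not $\Z G$-rational if
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $G$ has step $2$ and $S$ is any generating set, or
\item $G=L\wr\Z$ with $L$ non-trivial, and $S=S_L\sqcup\{t^{\pm1}\}$.
\end{enumerate}
\end{thm}

\begin{center}
\begin{tabular}{l|c|c|c|c}
 & $\N G$-rational & $\Z G$-rational & $\N G$-algebraic & $\Z G$-algebraic\\ \hline
Virtually abelian & \yes & \yes & \yes & \yes\\
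$H_3(\Z)$ & \no & \newno & \no & ?\\
Step $2$ & \no$^*$ & \newno & \newno & ?\\
Step $\ge3$, rank $2$ & \newno & ? & \newno & ?\\
Step $\ge3$, rank $\ge3$ & \newno & ? & ? & ?\\
$C_2\wr\Z$ (standard gen.) & \no & \newno & \yes & \yes
\end{tabular}
\captionof{table}{Entries in red are proved here. For the others see \cite{BB}. The starred entry is announced there for nilpotent groups, and follows from Theorem \ref{A}.}
\end{center}

One might expect algebraicity to force a nilpotent group to be virtually abelian, whatever the generating set. This is false if $S$ is only required to generate $G$ as a monoid. In particular, symmetry cannot be dropped from Theorem \ref{B}.

\begin{thm}[Theorem \ref{thm:example}]\label{D}
The group $H_7(\Z)$ has a finite monoid generating set whose complete growth series is $\N G$-algebraic.
\end{thm}

\noindent For symmetric generating sets, the strongest conceivable statement is that every question mark in the table is a cross. We do not prove this. In particular, we leave open whether $H_3(\Z)$ can be $\Z G$-algebraic.

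\bigbreak

Our obstructions for nilpotent groups live in the asymptotic cone, and need no classification of its geodesics. For Theorem \ref{A} we differentiate the distance at a generic point. For Theorem \ref{B} we follow \cite{BB} in passing to Dyck loops, and then shorten the paths they produce. For Theorem \ref{C}(a) we turn a linear recurrence into a differential equation, which fails for a reason of parity.

\counterwithin{thm}{section}

\section{Series and cones}\label{sec:prelim}

\subsection{Rational and algebraic series}

We use the conventions of \cite[\S1]{BB}; see also \cite{SS}. Let $R$ be a semiring. A \emph{proper system} consists of finitely many equations $X_i=P_i$, where $P_i$ is a finite sum of monomials $r_0X_{i_1}r_1\cdots X_{i_d}r_d\cdot s^k$ with $r_j\in R$, and with $k\ge1$ whenever $d\le1$. It has a unique solution in series without constant term. A series is \emph{$R$-algebraic} if, up to its constant term, it is a component of such a solution. It is \emph{$R$-rational} if all monomials can be taken of the form $r_0s^k$ or $r_0X_js^k$. A rational series can be written $\sum_n \mathbf aA^n\mathbf b\,s^n$, for a row $\mathbf a$, a square matrix $A$ and a column $\mathbf b$ over $R$.

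The class of $\N G$-algebraic series is stable under sums, products, automorphisms and anti-automorphisms of $G$. It is also stable under
\begin{equation}\label{eq:wrap}
Z\longmapsto \sum_{n\ge0}u^nZv^n\cdot s^{kn}\qquad(u,v\in G,\ k\ge1),
\end{equation}
because the sum $Y$ of the terms with $n\ge1$ satisfies $Y=u(Z+Y)v\cdot s^k$.

\begin{defn}
An \emph{exact automaton} for $(G,S)$ is a finite automaton with edge labels in $G\times\Z_{>0}$, such that the products of the labels along non-empty successful paths form exactly the set $\{(g,\norm g_S):g\ne1\}$.
\end{defn}

A linear system for $G(s)$ over $\N G$ gives an exact automaton, with one edge per monomial. So does a regular language of geodesic words mapping onto $G$.

\subsection{Carnot--Carath\'eodory metrics}

Let $G$ be virtually nilpotent of step $c$. Fix a torsion-free nilpotent normal subgroup $N$ of finite index. We identify the Mal'cev completion of $N$ with its Lie algebra, and split the lower central series by rational subspaces as $V_1\oplus\dots\oplus V_c$. Let $\hat g\in V_1$ denote the first component of $g$, and let $\delta_t$ be multiplication by $t^i$ on $V_i$. Keeping only the part of $[V_i,V_j]$ that lies in $V_{i+j}$ defines a graded Lie algebra $\mathfrak g$, and a Carnot group $\GG$ on the same underlying set. We write $e^X$ for $X\in\mathfrak g$ seen in $\GG$.

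Every point of $\GG$ is a limit of points $\delta_{\eps_n}g_n$ with $g_n\in N$ and $\eps_n\to0^+$. Such limits turn products in $N$ into products in $\GG$, and
\begin{equation}\label{eq:power}
\delta_\eps\big(x^{\lfloor a/\eps\rfloor}\big)\longrightarrow e^{a\hat x}\qquad(x\in N,\ \eps\to0^+).
\end{equation}

Given a norm $\norm{\cdot}$ on $V_1$, let $|g|$ be the least length of a horizontal path from $1$ to $g$ in $\GG$. This defines a proper, geodesic, left-invariant metric, whose Lipschitz paths are horizontal. We have
\[ |\delta_tg|=|t|\,|g|,\qquad |g^{-1}|=|g|\ge\norm{\hat g},\qquad |e^v|=\norm v\ \text{ for }v\in V_1. \]
In particular $\sigma=\delta_{-1}$ is an isometric automorphism. A horizontal path \emph{spans} $W\subseteq V_1$ if the increments of its projection to $V_1$ span $W$. If it starts at $1$, it then stays in the subgroup $\langle W\rangle$ generated by $e^W$. We fix Euclidean norms on $V_2,\dots,V_c$.

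\begin{thm}[{Pansu \cite{Pansu}, see also \cite[Theorem 1.4]{Breuillard}}]\label{thm:pansu}
There is a norm on $V_1$ such that $\norm g_S/|g|\to1$ as $g\to\infty$ in $N$. Hence $\eps_n\norm{g_n}_S\to|g|$ whenever $\delta_{\eps_n}g_n\to g$ and $\eps_n\to0^+$.
\end{thm}

We use this norm from now on. The next lemma says that long paths absorb central errors cheaply. It is a standard device, see \cite{HLD}.

\begin{lem}\label{lem:correct}
Suppose that $c\ge2$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item For $k_1,\dots,k_m\in\GG$ and $Y_1,\dots,Y_m\in V_{c-1}$,
\[ \big|k_1\cdots k_m\, e^{\sum_i[\hat k_i,Y_i]}\big|\le\sum_i|k_i|+2\sum_i|e^{Y_i}|. \]
\item If a geodesic from $1$ to $g$ spans $W$, there is a constant $C$ such that
\[ |\delta_b(g)\,e^\zeta|\le b|g|+C\big(\norm\zeta/b\big)^{1/(c-1)}\qquad\text{for all }b>0,\ \zeta\in[W,V_{c-1}]. \]
\end{enumerate}
\end{lem}
\begin{proof}
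For (a), note that $e^{-Y_i}k_ie^{Y_i}=k_ie^{[\hat k_i,Y_i]}$, and the last factor is central. For (b), cut the geodesic into pieces $k_i$ such that the $\hat k_i$ span $W$. Write $\zeta=\sum_i[b\hat k_i,Y_i]$ with $\norm{Y_i}=O(\norm\zeta/b)$, and apply (a) to the elements $\delta_bk_i$.
\end{proof}

\section{Non $\N G$-rationality for nilpotent groups}

Cycles in an exact automaton give polygonal geodesics whose side lengths can be chosen freely. We first show that such a family can fill an open set only if its members project to geodesics of $V_1$.

\begin{prop}\label{prop:polygon}
Let $v_1,\dots,v_k\in V_1$ and $\gamma(\mathbf a)=e^{a_1v_1}\cdots e^{a_kv_k}$. Suppose that $|\gamma(\mathbf a)|=\sum_i a_i$ for all $\mathbf a\in\R_{\ge0}^k$, and that $\gamma\colon\R^k\to\GG$ is a submersion at some point. Then there is a linear form $p$ on $V_1$, of norm at most $1$, with $p(v_i)=1$ for all $i$.
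\end{prop}
\begin{proof}
Since $\gamma$ is polynomial, it is a submersion on a dense open subset $\Omega$ of $\R_{>0}^k$. The function $f=|\cdot|$ is smooth on the open set $\gamma(\Omega)$. View elements of $\mathfrak g$ as left-invariant vector fields, and put
\[ \xi_{\mathbf a}(X)=(Xf)(\gamma(\mathbf a)),\qquad h_j=e^{a_{j+1}v_{j+1}}\cdots e^{a_kv_k},\qquad Y_j=\Ad(h_j)^{-1}v_j. \]
The derivative of $\gamma$ in $a_j$ is $Y_j$, so $\xi_{\mathbf a}(Y_j)=1$. As the $Y_j$ span $\mathfrak g$, Cramer's rule shows that $\xi_{\mathbf a}$ is a rational function of $\mathbf a\in\Omega$. The triangle inequality gives $|\xi_{\mathbf a}(v)|\le\norm v$ for $v\in V_1$. It is therefore enough to prove that $v_jf=1$ on $\gamma(\Omega)$ for every $j$.

We use descending induction on $j$. Assume that $v_if=1$ for all $i>j$, and let $\mathfrak k$ be the subalgebra generated by these $v_i$. For $Y\in\mathfrak k$ the function $Yf$ is constant, so $Y(Xf)=[Y,X]f$ for every $X\in\mathfrak g$. For $i>j$ we have $Y_i\in\mathfrak k$, and hence
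\[ \frac{\partial\xi_{\mathbf a}}{\partial a_i}=\xi_{\mathbf a}\circ\ad Y_i,\qquad\text{while}\qquad\frac{\partial\Ad(h_j)^{-1}}{\partial a_i}=-\ad Y_i\circ\Ad(h_j)^{-1}. \]
Thus the rational function $\eta=\xi_{\mathbf a}\circ\Ad(h_j)^{-1}$ does not depend on $a_{j+1},\dots,a_k$. Fix the first $j$ coordinates of a point of $\Omega$. Then
\[ \xi_{\mathbf a}(v_j)=\eta\big(\Ad(h_j)v_j\big) \]
is a polynomial in the remaining coordinates. It is bounded on a dense subset of the positive orthant, so it is constant. Its value at the origin is $\eta(v_j)=\xi_{\mathbf a}(Y_j)=1$.
\end{proof}

\begin{thm}\label{thm:Nrat}
If $G$ is virtually nilpotent and $(G,S)$ has an exact automaton, then $G$ is virtually abelian.
\end{thm}
\begin{proof}
Choose a transversal of $N$ containing $1$, and add to each state the coset of the element read so far. On an edge from $Nr$ to $Nr'$, replace the label $g$ by $rgr'^{-1}$. Keep only the terminal states in the trivial coset. We get an automaton labelled in $N\times\Z_{>0}$ which produces exactly the pairs $(g,\norm g_S)$ with $g\in N\setminus\{1\}$.

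The \emph{type} of a successful path is the sequence $(K_1,\dots,K_m)$ of strongly connected components that it visits. For each type, let $\Sigma\subseteq\GG$ be the set of limits $\lim\delta_{\eps_n}g_n$, with $g_n$ read along paths of this type. These finitely many sets cover $\GG$.

Fix a type. Let $\mathcal V_i$ be the finite set of vectors $\hat x/\tau$, where $(x,\tau)$ is read along a simple cycle of $K_i$. Call a sequence $(v_1,\dots,v_k)$ \emph{admissible} if it lists elements of $\mathcal V_1$, then elements of $\mathcal V_2$, and so on, with repetitions allowed. By strong connectivity, some successful path meets the corresponding cycles in this order. Insert $\lfloor a_j/(\eps\tau_j)\rfloor$ turns around the $j$-th cycle and let $\eps\to0$. By \eqref{eq:power} and Theorem \ref{thm:pansu}, the associated map $\gamma$ satisfies $|\gamma(\mathbf a)|=\sum_ja_j$ on $\R_{\ge0}^k$. There are two cases.

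\begin{itemize}[leftmargin=8mm]
\item \emph{Some admissible $\gamma$ is a submersion somewhere.} This remains true when we insert more vectors, so we may assume that the sequence contains every $\mathcal V_i$. Let $p$ be given by Proposition \ref{prop:polygon}. The edges of a path can be partitioned into simple cycles and one simple path, so $\norm{g_n}_S=p(\hat g_n)+O(1)$ along paths of our type. Hence $|g|=p(\hat g)\le\norm{\hat g}$ on $\Sigma$.

\item \emph{No admissible $\gamma$ is a submersion anywhere.} Let $W_i$ be the span of $\mathcal V_i$, and consider a point $\lim\delta_{\eps_n}g_n$ of $\Sigma$. The part of the $n$-th path inside $K_i$ has $O(1/\eps_n)$ edges, and its prefixes project within bounded distance of $W_i$. After rescaling and passing to a subsequence, these parts converge to a Lipschitz path whose projection lies in $W_i$. Hence $\Sigma\subseteq\langle W_1\rangle\cdots\langle W_m\rangle$. Each $\langle W_i\rangle$ is generated by the subgroups $e^{\R v}$ with $v\in\mathcal V_i$. So $\Sigma$ lies in the countable union of the admissible images $\gamma(\R^k)$, which has measure zero by Sard's theorem.
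\end{itemize}
We conclude that $|g|=\norm{\hat g}$ almost everywhere, and thus everywhere. This forces $c\le1$.
\end{proof}

\section{Non $\N G$-algebraicity}

\subsection{Dyck loops in the cone}

A \emph{Dyck loop} is a language
\[ \big\{w_0\,x_1^{n_{i(1)}}w_1\cdots x_{2k}^{n_{i(2k)}}w_{2k}\ :\ (n_1,\dots,n_k)\in\N^k\big\}, \]
where the words $w_j,x_j$ are fixed, and the fibres of $i\colon\{1,\dots,2k\}\to\{1,\dots,k\}$ are non-crossing pairs. Ilie, Rozenberg and Salomaa \cite{IRS} proved that a context-free language of polynomial growth is a finite union of Dyck loops. The following reduction is the one used for $H_3(\Z)$ in \cite[\S5]{BB}.

\begin{lem}\label{lem:dichotomy}
Suppose that $G(s)$ is $\N G$-algebraic. Every $z\in e^{V_c}\setminus\{1\}$ satisfies one of the following.
\begin{enumerate}[label={\normalfont(\Roman*)}]
\item There are $u,v\in V_1$ and $t_0>0$ such that $\tau=|e^ue^v|>0$ and
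\[ |z\,e^{tu}e^{tv}|=|z|+t\tau\qquad\text{for all }t\ge-t_0. \]
\item We can write $z=g_1g_2$ with $g_1,g_2\ne1$ and
\[ |\delta_ag_1\cdot\delta_bg_2|=a|g_1|+b|g_2|\qquad\text{for all }a,b>0. \]
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[\S1]{BB}, some context-free language over a finite subset of $G\times\N$ evaluates bijectively onto $\{(g,\norm g_S):g\in G\}$. It has polynomial growth because $G$ does, so it is a finite union of Dyck loops. Discard the pairs in which both words are empty. Split the exponents into classes modulo $[G:N]$, and move the $w_j$ to the right by conjugation. Then $N$ is covered by finitely many families
\[ x_1^{n_{i(1)}}\cdots x_{2k}^{n_{i(2k)}}\,w\quad\text{of length}\quad \tau_0+\sum_i\tau_in_i,\qquad x_j,w\in N. \]
We have $\tau_i>0$ for $i\ge1$, since evaluation is injective and spheres are finite. Passing to the limit, $\GG$ is covered by the images of the maps
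\[ \gamma(\mathbf a)=\prod_{j=1}^{2k}e^{a_{i(j)}\hat x_j}\quad(\mathbf a\in\R_{\ge0}^k),\qquad\text{and}\quad|\gamma(\mathbf a)|=\sum_i\tau_ia_i. \]
Write $z=\gamma(\mathbf a)$ and delete the pairs with $a_i=0$. If the first and last factors are paired, varying their parameter gives (I), because $z$ is central. Otherwise, cut the product after the partner of the first factor. The two parts have disjoint sets of parameters, which gives (II).
\end{proof}

In case (II), the decomposition $z^{-1}=g_2^{-1}g_1^{-1}$ has the same property. Up to inverting $z$, we will always assume that $|g_2|\le|g_1|$.

\subsection{Groups of step $2$}

\begin{thm}\label{thm:step2}
If $G$ has step $2$, then $G(s)$ is not $\N G$-algebraic.
\end{thm}
\begin{proof}
The product of $\GG=V_1\oplus V_2$ is $(x,\zeta)(x',\zeta')=(x+x',\zeta+\zeta'+\frac12[x,x'])$. Let $\zeta_0$ have maximal Euclidean norm in the compact set $K=\{\zeta\in V_2:|e^\zeta|\le2\}$, and put $z=e^{\zeta_0}$. Then $|z|=2$, and $-\zeta_0$ is maximal too. We show that neither case of Lemma \ref{lem:dichotomy} holds for $z$.

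Case (I) is impossible: $\sigma$ fixes $z$, so $|z\,e^{tu}e^{tv}|$ is an even function of $t$. Assume (II), and put $\ell=|g_2|\le1$. We first find a reflected copy of $g_2$ inside $g_1$, and then cancel part of it against $\delta_bg_2$.

\medbreak
\noindent(a) We halve and reflect, as in classical isoperimetric arguments (compare \cite{AK}). Write $g_1=\alpha\beta$ with $|\alpha|=1$ and $|\beta|=1-\ell$. Then $\alpha=(y,\zeta_1)$ and $\beta g_2=(-y,\zeta_2)$, with $\zeta_1+\zeta_2=\zeta_0$. Both elements have length at most $1$. Multiplying each by its image under $\sigma$ shows that $2\zeta_1,2\zeta_2\in K$. Their midpoint is $\zeta_0$, so $\zeta_1=\zeta_2$ by maximality. Thus $\alpha=\sigma(\beta g_2)$, and
\[ g_1=\sigma(\beta)\,\sigma(g_2)\,\beta,\qquad |g_1|=2|\beta|+\ell. \]

\noindent(b) Let $\gamma\colon[0,\ell]\to\GG$ be a unit-speed geodesic from $1$ to $g_2$, spanning $W$. Fix $\eps_0\in(0,\ell)$ so small that $\gamma|_{[\eps_0,\ell]}$ still spans $W$. For $0<\eps<\eps_0$, cut $\gamma$ at times $\eps$ and $\eps_0$ to write $g_2=kk'g'$. Here $k=(x,\zeta)$, with $x\in W$ of norm at most $\eps$, and $\zeta\in[W,W]$ of norm $O(\eps^2)$. Put $m=\sigma(k'g')\beta$ and $b=1/\eps$. The product formula gives
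\[ \sigma(k)\,m\,\delta_b(k)=m\,\delta_{b-1}(k)\,e^{\zeta'},\qquad\text{where }\zeta'=2b\zeta-[x,\hat m]\in[W,V_1]. \]
Therefore
\[ g_1\,\delta_b(g_2)=\sigma(\beta)\,m\cdot\delta_{b-1}(k)\cdot\delta_b(k')\cdot\delta_b(g')\,e^{\zeta'}. \]
We have $\norm{\zeta'}/b=O(\eps^2)$. Apply Lemma \ref{lem:correct}(b) to $g'$, which does not depend on $\eps$:
\[ |g_1\,\delta_b(g_2)|\le(|g_1|-\eps)+(b-1)\eps+b(\ell-\eps)+O(\eps^2)=|g_1|+b|g_2|-2\eps+O(\eps^2). \]
For small $\eps$ this contradicts (II).
\end{proof}

\subsection{Groups of rank $2$}

In this subsection $\dim V_1=2$. We need the corner-cutting argument of Hakavuori and Le Donne \cite{HLD}, for a norm that may not be strictly convex.

\begin{lem}\label{lem:corner}
If $u,v\in V_1$ satisfy $|e^ue^v|=\norm u+\norm v$, then $\norm{u+v}=\norm u+\norm v$.
\end{lem}
\begin{proof}
This is clear if $c=1$ or if $u,v$ are collinear. Otherwise, by induction on $c$, it is enough to check that the hypothesis passes to $\GG/e^{V_c}$. If it does not, then $|e^ue^ve^\zeta|=\norm u+\norm v-\theta$ for some $\zeta\in V_c$ and $\theta>0$. Write
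\[ e^ue^v=e^{(1-\eps)u}\cdot\delta_\eps(e^ue^ve^\zeta)\cdot e^{(1-\eps)v}\cdot e^{-\eps^c\zeta}. \]
Since $V_c=[u,V_{c-1}]+[v,V_{c-1}]$, Lemma \ref{lem:correct}(a) gives $|e^ue^v|\le\norm u+\norm v-\theta\eps+O(\eps^{c/(c-1)})$. This is a contradiction for small $\eps$.
\end{proof}

\begin{lem}\label{lem:ray}
Let $c\ge2$, $z\in e^{V_c}$, $v\in V_1\setminus\{0\}$ and $t_0>0$. The equality $|ze^{tv}|=|z|+t\norm v$ cannot hold for all $t\ge-t_0$.
\end{lem}
\begin{proof}
Suppose that it does. Then some unit-speed geodesic $\gamma$ from $1$ to $z$ ends with a segment of direction $v$. As $z$ is central, $z=\gamma(\theta)k$ implies $z=k\gamma(\theta)$, where $|k|=|z|-\theta$. It follows that $|\gamma(\theta)e^{tv}|=\theta+t\norm v$ for all $\theta$ and all $t\ge0$. Let $\theta$ be a Lebesgue point of the velocity of $\gamma$, with value $u$. Dilating around $\gamma(\theta)$ gives $|e^ue^v|=\norm u+\norm v$.

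By Lemma \ref{lem:corner}, some linear form $p$ of norm $1$ satisfies $p(u)=\norm u$ and $p(v)=\norm v$. The forms of norm $1$ with $p(v)=\norm v$ make up a segment $[p_1,p_2]$, because $\dim V_1=2$. One of $p_1(u),p_2(u)$ equals $\norm u$, and the other is at least $-\norm u$. So $p_1+p_2$ is non-negative on almost every velocity of $\gamma$, and positive on the final segment. Integrating, we contradict $\hat z=0$.
\end{proof}

\begin{thm}\label{thm:rank2}
If $G$ has rank $2$ and step $c\ge2$, then $G(s)$ is not $\N G$-algebraic.
\end{thm}
\begin{proof}
Take any $z\in e^{V_c}\setminus\{1\}$, and suppose first that (I) holds. By Lemma \ref{lem:ray}, the vectors $u,v$ are not collinear. Then $[u,v]\ne0$, so every geodesic to $e^ue^v$ spans $V_1$. Lemma \ref{lem:correct}(b) gives $|z\,\delta_t(e^ue^v)|\le t\tau+o(1)$ as $t\to\infty$, which contradicts (I).

Suppose now that (II) holds, with $\ell=|g_2|\le|g_1|$. If $g_2=e^v$ with $v\in V_1$, then $g_1\delta_b(g_2)=ze^{(b-1)v}$, and Lemma \ref{lem:ray} excludes this. So a unit-speed geodesic $\gamma$ to $g_2$ spans $V_1$, as does $\gamma|_{[\eps_0,\ell]}$ for some $\eps_0>0$. The points $\delta_{1/\eps}\gamma(\eps)$ lie on the unit sphere. By compactness, we can choose $\eps_0>\eps_1>\eps_2>\cdots$ tending to $0$ such that the points with $\eps=\eps_1,\eps_2,\dots$ are within distance $1$ of each other. For $b=\eps_1/\eps_n$, write
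\[ g_1\delta_b(g_2)=\big(g_2^{-1}\gamma(\eps_1)\big)\cdot\big(\gamma(\eps_1)^{-1}\delta_b\gamma(\eps_n)\big)\cdot\big(\delta_b(\gamma(\eps_n)^{-1}g_2)\,z\big). \]
The three factors have lengths at most $\ell-\eps_1$, $\eps_1$ and $b\ell-\eps_1+o(1)$. The last bound is Lemma \ref{lem:correct}(b), applied to the part of $\gamma$ after $\eps_0$. Letting $n\to\infty$ in (II) gives $|g_1|\le\ell-\eps_1$, a contradiction.
\end{proof}

\section{Non $\Z G$-rationality}

\subsection{From recurrences to differential equations}

Suppose that $c=2$, so that $N$ is a lattice in $\GG$. Put $E=V_1\oplus\R$, and let $t(y)$ be the last coordinate of $y\in E$. The group $\GG\times\R=E\oplus V_2$ has dilations $(y,\zeta)\mapsto(\eps y,\eps^2\zeta)$. They preserve the cone $\mathcal C=\{(g,t):|g|\le t\}$.

\begin{prop}\label{prop:pde}
Suppose that $G(s)$ is $\Z G$-rational. There is a homogeneous left-invariant differential operator $\mathcal P$ on $\GG\times\R$ such that
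\begin{itemize}[leftmargin=8mm]
\item the distribution $\mathcal P\mathbf 1_{\mathcal C}$ is supported at the origin;
\item on $V_2$-invariant distributions, $\mathcal P=\partial_{y_1}\cdots\partial_{y_r}$ for some $y_i\in E$ with $t(y_i)>0$.
\end{itemize}
\end{prop}

We use three classical results.
\begin{itemize}[leftmargin=8mm]
\item The ring $\Z N$ is Noetherian \cite{Hall}. So is the enveloping algebra of a finite-dimensional Lie algebra \cite[\S1.7]{MR}.
\item (Artin--Rees \cite[\S4.2]{MR}.) In a Noetherian ring, let $I$ be an ideal generated by central elements, and let $J$ be a right ideal. Then $J\cap I^n\subseteq JI$ for some $n$.
\item (Boyd \cite{Boyd}.) Let $D$ be an integer Laurent polynomial such that $\log|D|$ has mean zero on the unit torus. Then, up to a sign and a monomial, $D$ is a product of cyclotomic polynomials evaluated at monomials.
\end{itemize}

\begin{proof}
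There are four steps. We (a) set up a Laplace transform, (b) find the poles of the transformed growth series, (c) pass to the cone, and (d) choose a good denominator.

\medbreak
\noindent(a) Fix $C_0\ge1$ with $|g|\le C_0\norm g_S$ on $N$. Let $\mathcal O$ be the ring of holomorphic functions on the convex domain
\[ T=\{\eta\in E^*\otimes\C:\operatorname{Re}\eta(x,1)>0\text{ whenever }\norm x\le C_0\}. \]
For a tempered distribution $f$ supported in $\{|g|\le C_0t\}$, put
\[ \widetilde f(\eta,\lambda)=\big\langle f,\ e^{-\eta(y)+\lambda(\zeta)}\big\rangle=\sum_\alpha\widetilde f_\alpha(\eta)\,\lambda^\alpha\in\mathcal O[[\lambda]], \]
expanded formally in rational coordinates of $\lambda\in V_2^*$. The map $f\mapsto\widetilde f$ is injective. Indeed, $\widetilde f_\alpha$ is the Laplace transform of the push-forward of $\zeta^\alpha f/\alpha!$ to $E$, the projection to $E$ is proper on the support of $f$, and polynomials are dense in $C^\infty(V_2)$.

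If $f$ or $f'$ has compact support, the group law shows that the convolution $f*f'$ has transform
\[ \widetilde f\star\widetilde{f'}=\exp\big(\tfrac12\lambda([\partial_\eta,\partial_{\eta'}])\big)\,\widetilde f(\eta,\lambda)\,\widetilde{f'}(\eta',\lambda)\Big|_{\eta'=\eta}. \]
This formula is the Moyal product on $\mathcal O[[\lambda]]$. It is associative, and the coordinates of $\lambda$ are central. It has no zero divisors, since terms of lowest degree in $\lambda$ multiply in the usual way. The polynomials $U=\C[\eta,\lambda]$ are the transforms of the distributions supported at the origin. So $(U,\star)$ is the enveloping algebra of $\GG\times\R$, and is Noetherian.

\medbreak
\noindent(b) A transversal of $N$ containing $1$ gives a ring morphism $\Z G\to M_{[G:N]}(\Z N)$, whose top left entry is restriction to $N$. Hence $\sum_{g\in N}g\,s^{\norm g_S}=\sum_n\mathbf aA^n\mathbf b\,s^n$ with matrices over $\Z N$. As $\Z N$ is Noetherian, there is a relation $\mathbf aA^k=\sum_{i=1}^kc_i\,\mathbf aA^{k-i}$. Put
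\[ B=\sum_{g\in N}\ \sum_{n\ge\norm g_S}g\,s^n,\qquad P=(1-s)\Big(1-\sum_{i=1}^kc_is^i\Big). \]
Then $Q=PB$ is a polynomial. Viewing these series as measures on $N\times\Z$, we get $\widetilde P\star\widetilde B=\widetilde Q$.

Let $\Lambda\subset E$ be the projection of $N\times\Z$. Identify $y\in\Lambda$ with the monomial $e^{-\eta(y)}$, so that $s=e^{-\eta(0,1)}$. Let $\bar P\in\Z[\Lambda]$ be the value of $\widetilde P$ at $\lambda=0$. Comparing coefficients of $\lambda^\alpha$, induction on $|\alpha|$ shows that $\widetilde B_\alpha\in\Q[\Lambda][1/\bar P]$.

Write $\widetilde B_\alpha$ as a reduced fraction with primitive denominator $D\in\Z[\Lambda]$. By Gauss's lemma, $D$ divides a power of $\bar P$ in $\Z[\Lambda]$. We may therefore normalize $D$ to be a polynomial in $s$ with constant coefficient $1$. It has no zero in $T$, because $\widetilde B_\alpha$ is holomorphic there. In particular, it has no zero with $|s|<1$ when $\eta$ is imaginary on $V_1$. By Jensen's formula, $\log|D|$ has mean zero on the unit torus, so Boyd's theorem applies. Every cyclotomic factor involves $s$, as otherwise it would divide $1$. Thus, for each $\alpha$, there are $y_i\in\Lambda$ with $t(y_i)>0$ and
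\begin{equation}\label{eq:poles}
\widetilde B_\alpha(\eta)\prod_i\big(1-e^{-\eta(y_i)}\big)\in\Q[\Lambda].
\end{equation}

\noindent(c) Give $\eta$ weight $1$ and $\lambda$ weight $2$. The product $\star$ respects these weights. Let $\kappa=\dim E+2\dim V_2$, and let $u$ be the transform of $\mathbf 1_{\mathcal C}$, with Haar measure normalized so that $N\times\Z$ has covolume $1$. It is homogeneous of weight $-\kappa$. We have
\[ \eps^\kappa\,\widetilde B(\eps\eta,\eps^2\lambda)\longrightarrow u\qquad(\eps\to0^+). \]
Indeed, by Theorem \ref{thm:pansu}, each coefficient on the left is a Riemann sum for the corresponding integral over $\mathcal C$, and the integrand decays exponentially. The convergence is locally uniform on $T$, so it passes to derivatives.

If $R$ is entire and $\eps^jR(\eps\eta,\eps^2\lambda)$ converges, then the limit is zero or the Taylor term of lowest weight of $R$. In either case it is a polynomial. Applying this to $\widetilde Q$ and to \eqref{eq:poles}, we find:
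\begin{enumerate}[label=(\roman*)]
\item $P_0\star u\in U$, where $P_0\in U\setminus\{0\}$ is the term of lowest weight of $\widetilde P$;
\item each coefficient $u_\alpha$ is a polynomial divided by a product of forms $\eta(y)$ with $t(y)>0$.
\end{enumerate}

\noindent(d) Consider the right $U$-module $M=u\star U+U$. By (i), $J=P_0\star M$ is a right ideal of $U$. Let $I\subset U$ be generated by the coordinates of $\lambda$, and choose $n$ with $J\cap I^n\subseteq JI$.

By (ii), the $u_\alpha$ with $|\alpha|<n$ have a common denominator $q_0$ which is a product of forms $\eta(y)$ with $t(y)>0$. Let $q$ be the ordinary power $q_0^{2n}$. In degrees less than $n$ in $\lambda$, the product $u\star q$ involves fewer than $n$ derivatives of each factor, so its coefficients are polynomials. Hence there is $R\in U$ such that $w=u\star q-R\in M$ vanishes to order $n$ in $\lambda$. Then
\[ P_0\star w\in J\cap I^n\subseteq P_0\star MI. \]
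Cancelling $P_0$ gives $w\in MI=u\star I+I$. So $u\star(q-q')\in U$ for some $q'\in I$. Since $u$ and $q$ are homogeneous, we may take $q'$ homogeneous of the same weight as $q$.

Let $\mathcal P$ be right convolution by the distribution with transform $q-q'$. By injectivity of the transform, $\mathcal P\mathbf 1_{\mathcal C}$ is supported at the origin. On $V_2$-invariant distributions, $q'$ acts as zero and $\eta(y)$ acts as $\partial_y$.
\end{proof}

\subsection{Main proof}

\begin{thm}\label{thm:Zrat}
If $G$ has step $2$, then $G(s)$ is not $\Z G$-rational.
\end{thm}
\begin{proof}
Suppose otherwise, and let $\mathcal P$ be given by Proposition \ref{prop:pde}. We zoom in on the boundary of $\mathcal C$ above a generic central element, and then count modulo $2$.

\medbreak
\noindent(a) Let $k=\dim V_2$. By Sard's theorem, the map $V_1^{2k}\to V_2$, $(a_i,b_i)\mapsto\sum_i[a_i,b_i]$, has a regular value $\zeta_0\ne0$. Put $z=e^{\zeta_0}$. If a geodesic to $z$ spans $W$, then $\zeta_0\in[W,W]$, so $\zeta_0$ has a preimage in $W^{2k}$. The differential there is onto, and therefore $[W,V_1]=V_2$.

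The functions $h_\eps(g)=(|z\,\delta_\eps g|-|z|)/\eps$ are $1$-Lipschitz, $\sigma$-invariant, and vanish at $1$. Along some sequence $\eps_n\to0$, they converge locally uniformly to a function $h$.

We claim that $h$ is $V_2$-invariant. Fix $g\in\GG$ and $\zeta\in V_2$. Along a subsequence, geodesics to $z\,\delta_{\eps_n}g$ converge to a geodesic to $z$, spanning some $W$. Cut them into a fixed number of pieces $k_{i,n}\to k_i$, where the $\hat k_i$ span $W$. The linear maps $(Y_i)\mapsto\sum_i[\hat k_{i,n},Y_i]$ converge to a surjection onto $V_2$, so $\eps_n^2\zeta$ has a preimage of size $O(\eps_n^2)$. Lemma \ref{lem:correct}(a) gives $h_{\eps_n}(ge^\zeta)\le h_{\eps_n}(g)+O(\eps_n)$. Hence $h(ge^\zeta)\le h(g)$ for all $g$ and $\zeta$, which proves the claim.

So $h$ is an even continuous function on $V_1$ with $h(0)=0$. Let $f\colon E\to\{0,1\}$ be the indicator function of $\{(x,t):h(x)\le t\}$. It is the limit in $L^1_{\mathrm{loc}}$ of the functions
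\[ (g,t)\longmapsto\mathbf 1_{\mathcal C}\big(z\,\delta_{\eps_n}g,\ |z|+\eps_nt\big). \]
The operator $\mathcal P$ kills each of these outside one point. That point goes to infinity, because $z\ne1$. Therefore $\partial_{y_1}\cdots\partial_{y_r}f=0$.

\medbreak
\noindent(b) Convolving with the segments $[0,y_i]$ replaces each derivative by a finite difference. Take further differences along the vectors $\sigma y_i$, where $\sigma(x,t)=(-x,t)$. Writing $y_I=\sum_{i\in I}y_i$, we get
\[ \sum_{I,J\subseteq\{1,\dots,r\}}(-1)^{|I|+|J|}f(y-y_I-\sigma y_J)=0\qquad\text{for almost every }y\in E. \]
Let $y=(0,\theta)$ with $\theta>0$ small. None of the points $y-y_I-\sigma y_J$ lies on the graph of $h$. So the sum is constant near $y$, and vanishes at $y$.

As $f$ and $y$ are $\sigma$-invariant, the terms $(I,J)$ and $(J,I)$ are equal. The diagonal term $(I,I)$ is $f\big(0,\theta-2t(y_I)\big)$, which equals $1$ for $I=\emptyset$ and $0$ otherwise. The sum is therefore odd, a contradiction.
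\end{proof}

\subsection{Lamplighters}

Here we average around the saddle elements of \cite[\S4]{BB}.

\begin{thm}\label{thm:lamp}
Let $G=L\wr\Z$ with $L$ non-trivial, and $S=S_L\sqcup\{t^{\pm1}\}$. Then $G(s)$ is not $\Z G$-rational.
\end{thm}
\begin{proof}
Fix $\ell\in L\setminus\{1\}$. For $Z\in\Z G[[s]]$, $d\ge1$ and $m\in\Z$, let $Z_d(m)\in\Z[[s]]$ be the sum of the coefficients of the elements $(\Phi,m)$ with $\operatorname{supp}\Phi\subseteq[-d,d]$ and $\Phi(\pm d)=\ell$. For $|m|\le d$, the shortest walk from $0$ to $m$ that visits $\pm d$ has length $4d-|m|$. So $F=G(s)$ satisfies
\[ F_d(m)=s^{2\norm\ell_{S_L}}\,L_{\mathrm{num}}(s)^{2d-1}\,s^{4d-|m|}, \]
where $L_{\mathrm{num}}$ is the numerical growth series of $L$.

Let $M\mapsto\bar M$ be the projection $\Z G[s]\to\Z[t^{\pm1},s]$, and let $t$ act on sequences by the shift. Right multiplication by a fixed element only changes lamps near the cursor. Hence $(ZM)_d=Z_d\bar M$ for $|m|\le d-C_M$, where $C_M$ does not depend on $d$.

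Suppose that $F=Z\mathbf b$ for a row $Z$ satisfying $Z(1-sA)=\mathbf a$. For large $d$ we have $\mathbf a_d=0$, so $Z_d(1-s\bar A)=0$ for $|m|\le d-O(1)$. Multiply by the adjugate matrix and by $\bar{\mathbf b}$. This gives $F_dD=0$ for $|m|\le d-O(1)$, where $D=\det(1-s\bar A)\ne0$. Letting $d\to\infty$, the sequence $(s^{-|m|})_{m\in\Z}$ satisfies a non-zero linear recurrence over the field $\Q(s)$. The geometric sequence $(s^m)$ agrees with it for $m\le0$, so it satisfies the same recurrence. But two solutions that agree on a half-line are equal, a contradiction.
\end{proof}

\section{An algebraic series for $H_7(\Z)$}

\subsection{The word metric}

Let $G=H_7(\Z)$ be generated by three commuting pairs $x_i,y_i$ ($i=0,1,2$), with $[x_i,y_i]=z$ central. We use exponential coordinates $(\hat g,\zeta)$, so that $x_iy_i$ has $\zeta=\frac12$. Let $T_i=\{1,x_i^{\pm1},y_i^{\pm1}\}^4$ be the ball of radius $4$ in $\langle x_i,y_i\rangle$. Our monoid generating set is
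\[ S=T_1x_0\ \cup\ T_2x_0^{-1}\ \cup\ \{y_0,y_0^{-1}\}. \]
The idea is that a large central element is best reached by two loops, one drifting along $x_0$ and the other drifting back. These loops can be scaled independently, as in case (II) of Lemma \ref{lem:dichotomy}.

We start with a well-known computation in $H=H_3(\Z)=\langle x,y\rangle$ (compare \cite{Blachere}). Its elements are the triples $(p,q;\zeta)$ with $p,q\in\Z$ and $\zeta\in\frac{pq}2+\Z$.

\begin{lem}\label{lem:area}
The words with $p^\pm$ letters $x^{\pm1}$ and $q^\pm$ letters $y^{\pm1}$ represent exactly the elements of $H$ with $p=p^+-p^-$, $q=q^+-q^-$ and $|\zeta|\le\max(p^\pm)\max(q^\pm)-\frac12|pq|$.
\end{lem}
\begin{proof}
By symmetry, assume $p,q\ge0$. The lattice path of a word satisfies $\zeta=\int x\,dy-\frac{pq}2$. If its abscissa ranges over $[-i,p+j]$, then $i+j\le p^-$. So $\int x\,dy\le(p+j)q^++iq^-\le p^+q^+$, with equality for $y^{-q^-}x^{p^+}y^{q^+}x^{-p^-}$. Reversing a word negates $\zeta$, and swapping adjacent letters changes $\zeta$ by at most $1$.
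\end{proof}

Let $\Xc=\{(p,q,a)\in\Z^3:|p|+|q|\le4a\}$. For $\nu=(p,q,a)\in\Xc$, the lemma shows that $(p,q;\zeta)$ lies in the ball of radius $4a$ of $H$ if and only if $|\zeta|\le\psi(\nu)$, where
\[ \psi(\nu)=\max\big\{(|p|+i)(|q|+j)\ :\ i,j\in\N,\ |p|+|q|+2(i+j)\le4a\big\}-\tfrac12|pq|. \]
Replacing an optimal $(i,j)$ by $(i+1,j+1)$ shows that $\psi(p,q,a+1)\ge\psi(p,q,a)+a$.

\begin{prop}\label{prop:length}
Let $g=(\hat g,\zeta)\in G$ have exponents $p_i,q_i$ in $x_i,y_i$, and put $m=q_0$. Then $\norm g_S$ is the least value of $a_1+a_2+|m|$ subject to $a_1-a_2=p_0$, $\nu_i=(p_i,q_i,a_i)\in\Xc$ for $i=1,2$, and
\[ |\zeta|\le\Psi:=\psi(\nu_1)+\psi(\nu_2)+\tfrac12|m|(a_1+a_2). \]
\end{prop}
\begin{proof}
Consider words with $a_1$ letters in $T_1x_0$, $a_2$ letters in $T_2x_0^{-1}$, and $m^\pm$ letters $y_0^{\pm1}$. The contributions of the three commuting factors can be chosen independently. By Lemma \ref{lem:area}, the elements over $\hat g$ obtained in this way are those with
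\[ |\zeta|\le\psi(\nu_1)+\psi(\nu_2)+\max(a_1,a_2)\max(m^\pm)-\tfrac12|p_0m|. \]
If both $m^\pm$ are positive, decrease each by $1$ and increase each $a_i$ by $1$. The length is unchanged, and the bound grows by at least $a_1+a_2-\max(a_1,a_2)\ge0$. So we may assume that $\min(m^\pm)=0$, and then the bound is $\Psi$.
\end{proof}

\subsection{Building blocks}

A subset of $\Z^n$ is \emph{Presburger} if it is a Boolean combination of sets defined by integer affine inequalities and congruences. It is then a finite disjoint union of \emph{simple} sets $\mu_0+\N\mu_1+\dots+\N\mu_k$, with $\mu_1,\dots,\mu_k$ linearly independent \cite{GS,ES}.

Put $k=\lfloor(4a-|p|-|q|)/2\rfloor$. The maximum in the definition of $\psi$ is $\max(|p|,|q|)(\min(|p|,|q|)+k)$ if $\big||p|-|q|\big|\ge k$, and $\lfloor(|p|+|q|+k)^2/4\rfloor$ otherwise. So $\psi$ is a rational polynomial of degree at most $2$ on each piece of a finite Presburger partition of $\Xc$. For fixed $\nu_0$, the definition also gives $\psi(\nu)-\psi(\nu-\nu_0)=O(1+a)$. A polynomial of linear growth on $\N^k$ is affine, so this difference is piecewise affine on Presburger sets.

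Write elements $(h,a)\in H\times\N$ as $(\nu,\zeta)$, and let $h_i$ be the copy of $h$ in $\langle x_i,y_i\rangle$. We have two monoid morphisms
\[ X(h,a)=h_1x_0^a\cdot s^a,\qquad Y(h,a)=h_2x_0^{-a}\cdot s^a. \]
Call a subset of $H\times\N$ \emph{good} if the sums of $X$ and of $Y$ over it are $\N G$-algebraic series. A \emph{strip} is a set $\{(\nu,\pm\psi(\nu)+j):(\nu,j)\in\Pi\}$, where the sign is fixed and $\Pi\subset\Xc\times\Z$ is Presburger with finite fibres over $\Xc$.

\begin{lem}\label{lem:strip}
Strips are good.
\end{lem}
\begin{proof}
We may assume that $\Pi$ is simple and that $\psi$ is polynomial on it. Each period $\mu_i$ has positive $a$-coordinate, since $\Pi$ has finitely many points for each $a$. Let $g(\mu)\in G$ be the element that $X$ (or $Y$) assigns to $\mu\in\Pi$. Its projection $\hat g(\mu)$ is an injective linear function of $\nu$. So replacing $\mu$ by $\mu+n\mu_i$ changes the central coordinate by $n\,l_i(\hat g(\mu))$ plus a term independent of $\mu$, for a rational linear form $l_i$.

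The map $g\mapsto ugv$ changes $\hat g$ by $\hat u+\hat v$, and changes the central coordinate by $\frac12[\hat u-\hat v,\hat g]$ plus a constant. The bracket is non-degenerate. So, for a suitable $n\ge1$, the equations
\[ \hat u_i+\hat v_i=n\,\hat g(\mu_i),\qquad\tfrac12[\hat u_i-\hat v_i,\,\cdot\,]=n\,l_i \]
have integer solutions for all $i$. Choose $v_i\in G$ over $\hat v_i$, and define $u_i\in G$ by $g(\mu+n\mu_i)=u_i\,g(\mu)\,v_i$ at one point $\mu$. This identity then holds on all of $\Pi$. Split $\Pi$ according to the residues of its parameters modulo $n$. The sum over each part is obtained from a monomial by applying \eqref{eq:wrap} once for each period.
\end{proof}

Let $\Xc'=\{(p,q,a):(p,q,a-1)\in\Xc\}$ and $\Xc''=\Xc\setminus\Xc'$. Let $\Ec=\{(\nu,\zeta):\nu\in\Xc,\ -\psi(\nu)<\zeta\le\psi(\nu)\}$, and let $\Ec',\Ec''$ be its parts over $\Xc',\Xc''$.

\begin{lem}\label{lem:full}
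The sets $\Ec'$ and $\Ec''$ are good.
\end{lem}
\begin{proof}
If $h\in H$ has length at most $4$, left multiplication by $(h,1)$ translates each interval $[-\psi,\psi]$ into another one. It therefore maps $\Ec$ into itself.

The part $\Ec''_+$ of $\Ec''$ with $q\ge0$ is stable under $\rho=(y^4,1)$, so $\Ec''_+=\bigsqcup_{n\ge0}\rho^n(\Ec''_+\setminus\rho\Ec''_+)$. The set $\Ec''_+\setminus\rho\Ec''_+$ is a finite disjoint union of strips. Indeed, for $q\ge4$ its fibres are differences of two nested intervals, whose endpoints differ by piecewise affine functions. For $0\le q<4$, the function $\psi$ has linear growth on $\Xc''$, so it is piecewise affine. Hence $\Ec''_+$ is good. The part with $q<0$ is treated in the same way, using $(y^{-4},1)$.

Now let $\rho=(1,1)$. Then $\Ec'$ is the disjoint union of the sets $\rho^n\Ec''$ for $n\ge1$ and $\rho^n(\Ec'\setminus\rho\Ec)$ for $n\ge0$. The set $\Ec'\setminus\rho\Ec$ is a disjoint union of two strips, so $\Ec'$ is good.
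\end{proof}

\subsection{Assembling the series}

\begin{thm}\label{thm:example}
The complete growth series of $(H_7(\Z),S)$ is $\N G$-algebraic.
\end{thm}
\begin{proof}
The automorphism inverting $y_0,y_1,y_2,z$ preserves $S$ and negates $m$. So it is enough to treat the sum over $m=0$ and the sum over $m>0$. Attach to each element the pair $(\nu_1,\nu_2)$ that realizes the minimum in Proposition \ref{prop:length}. Put
\[ \mathsf y=y_0\cdot s,\qquad X_j^\pm=X\big(\nu_1,\pm\psi(\nu_1)-j\big),\qquad Y_j^\pm=Y\big(\nu_2,\pm\psi(\nu_2)-j\big). \]
Then $X_0^+\mathsf y^mY_0^+$ has central coordinate $\Psi$, and $Y_0^-\mathsf y^mX_0^-$ has central coordinate $-\Psi$. We list the terms of $G(s)$ with given $(\nu_1,\nu_2,m)$ by decreasing $\zeta$. The indices $i,j$ are non-negative.

\begin{itemize}[leftmargin=8mm]
\item Suppose that $\nu_1,\nu_2\in\Xc'$, and put $\Delta_k=\psi(\nu_k)-\psi(\nu_k-(0,0,1))$. The pair is minimal exactly when $\Psi-\Delta_1-\Delta_2-m<|\zeta|\le\Psi$. The terms with $\zeta>0$ are
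\[ X_j^+\mathsf y^mY_0^+\ \ (j<\Delta_1),\qquad X_{\Delta_1}^+\mathsf y^mY_j^+\ \ (j<\Delta_2),\qquad X_{\Delta_1}^+\mathsf y^{m-j}(\mathsf yz^{-1})^jY_{\Delta_2}^+\ \ (j<m). \]
The terms with $\zeta<0$ are their images under the anti-automorphism $(\hat g,\zeta)\mapsto(\hat g,-\zeta)$.

\item Suppose that $(\nu_1,\nu_2)$ lies in $\Xc'\times\Xc''$, in $\Xc''\times\Xc'$ or in $\Xc''\times\Xc''$. The pair is minimal whenever $|\zeta|\le\Psi$. The terms are
\begin{gather*}
X_j^+\mathsf y^mY_0^+\ \ (j<2\psi(\nu_1)),\qquad X_0^-\mathsf y^mY_j^+\ \ (j<2\psi(\nu_2)),\\
\mathsf y^iX_j^-\mathsf y^{m-i}Y_0^-\ \ (i<m,\ j<a_1),\qquad \mathsf y^{m-i}Y_j^-\mathsf y^iX_0^-\ \ (i<m,\ j<a_2),\qquad Y_0^-\mathsf y^mX_0^-.
\end{gather*}
Here we use that $X$ and $Y$ commute, that moving $\mathsf y$ leftwards across $X$ lowers $\zeta$ by $a_1$, and that moving it rightwards across $Y$ lowers $\zeta$ by $a_2$.
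\end{itemize}
Now sum one of these families over all its parameters. The arguments of $X$ and $Y$ and the exponents of $\mathsf y$ and $\mathsf yz^{-1}$ vary independently. So the sum is a product of geometric series, of a sum of $X$, and of a sum of $Y$. Each of the last two runs over a strip, over $\Ec'$ or over $\Ec''$. They are $\N G$-algebraic by Lemmas \ref{lem:strip} and \ref{lem:full}, and so is $G(s)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} A.~Akopyan and R.~Karasev. Bounding symplectic capacities from below. Preprint, 2018.
\bibitem{BB} P.~A.~Bagnoud and C.~Bodart. Dead ends and rationality of complete growth series. arXiv:2210.07868.
\bibitem{Blachere} S.~Blach\`ere. Word distance on the discrete Heisenberg group. \emph{Colloq. Math.} 95 (2003), 21--36.
\bibitem{Thesis} C.~Bodart. \emph{Geometric and algorithmic aspects of nilpotent groups}. PhD thesis, Universit\'e de Gen\`eve, 2024.
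\bibitem{Boyd} D.~W.~Boyd. Kronecker's theorem and Lehmer's problem for polynomials in several variables. \emph{J. Number Theory} 13 (1981), 116--121.
\bibitem{Breuillard} E.~Breuillard. Geometry of locally compact groups of polynomial growth and shape of large balls. \emph{Groups Geom. Dyn.} 8 (2014), 669--732.
\bibitem{DS} M.~Duchin and M.~Shapiro. The Heisenberg group is pan-rational. \emph{Adv. Math.} 346 (2019), 219--263.
\bibitem{ES} S.~Eilenberg and M.-P.~Sch\"utzenberger. Rational sets in commutative monoids. \emph{J. Algebra} 13 (1969), 173--191.
\bibitem{GS} S.~Ginsburg and E.~Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.} 16 (1966), 285--296.
\bibitem{GN} R.~Grigorchuk and T.~Nagnibeda. Complete growth functions of hyperbolic groups. \emph{Invent. Math.} 130 (1997), 159--188.
\bibitem{HLD} E.~Hakavuori and E.~Le Donne. Non-minimality of corners in subriemannian geometry. \emph{Invent. Math.} 206 (2016), 693--704.
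\bibitem{Hall} P.~Hall. Finiteness conditions for soluble groups. \emph{Proc. London Math. Soc.} (3) 4 (1954), 419--436.
\bibitem{IRS} L.~Ilie, G.~Rozenberg and A.~Salomaa. A characterization of poly-slender context-free languages. \emph{RAIRO Theor. Inform. Appl.} 34 (2000), 77--86.
\bibitem{Liardet} F.~Liardet. \emph{Croissance dans les groupes virtuellement ab\'eliens}. PhD thesis, Universit\'e de Gen\`eve, 1996.
\bibitem{MR} J.~C.~McConnell and J.~C.~Robson. \emph{Noncommutative Noetherian rings}. Amer. Math. Soc., 2001.
\bibitem{Pansu} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam. Systems} 3 (1983), 415--445.
\bibitem{SS} A.~Salomaa and M.~Soittola. \emph{Automata-theoretic aspects of formal power series}. Springer, 1978.
\bibitem{Stoll} M.~Stoll. Regular geodesic languages for 2-step nilpotent groups. In \emph{Combinatorial and geometric group theory (Edinburgh, 1993)}, London Math. Soc. Lecture Note Ser. 204 (1995), 294--299.
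\end{thebibliography}

\end{document}
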